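\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Sharp exceptional set estimates]{Sharp exceptional set estimates for projections related to intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_g(x,y)=x-g(y)$ for $x,y\in\Rn$ and $g\in O(n)$. For all $n\geq 2$ and all $a$ and $u$ we determine how large the Hausdorff dimension of $\{g:\dim S_g(A)<u\}$ can be when $A\subset\R^{2n}$ is a Borel set of dimension $a$. This gives the optimal form of a theorem of Mattila.
\end{abstract}

\maketitle

\section{Introduction}

For how many $g\in O(n)$ can the map $S_g(x,y)=x-g(y)$ send a given subset of $\Rn\times\Rn$ to a set of small Hausdorff dimension? The question comes from the study of intersections, since $S_g(A_1\times A_2)$ is the set of translations $z$ for which $A_1$ meets $g(A_2)+z$. Let $A\subset\R^{2n}$ be a Borel set with $\dim A=a$ and put
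$$E(A,u)=\{g\in O(n):\dim S_g(A)<u\}.$$
This set is empty if $u\leq\max\{0,a-n\}$ and it is all of $O(n)$ if $u>\min\{a,n\}$. So we assume that
\begin{equation}\label{range}
\max\{0,a-n\}<u\leq\min\{a,n\}.
\end{equation}
Writing $u'=u+n-a$, this means that both $u$ and $u'$ lie in $(0,n]$.

Mattila proved in \cite[Theorem 3.4]{M2} that for almost all $g$ the set $S_g(A)$ has dimension $a$ if $a\leq n-1$, dimension at least $a-1$ if $n-1\leq a\leq n+1$, and positive Lebesgue measure if $a>n+1$. He obtained these statements together with estimates for the exceptions. His arguments give
\begin{equation}\label{old}
\dim E(A,u)\leq\binom{n-1}{2}+\min\{u,u'\},
\end{equation}
and he left open whether his bounds are sharp.

In this paper we find the best possible bound in the whole range \eqref{range}. For $p,q\in\{1,\dots,n\}$ let
$$d_n(p,q)=\binom n2-\binom{n+1-\min\{p,q\}}{2}+\binom{|p-q|}{2}.$$
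With $p=\lceil u\rceil$ and $q=\lceil u'\rceil$, set
\begin{equation}\label{Delta}
\Delta_n(a,u)=\begin{cases}d_n(p,q)+\max\{u+u'+1-p-q,\,0\}&\text{if }p\neq q,\\ d_n(p,q)&\text{if }p=q.\end{cases}
\end{equation}
In Theorem \ref{main} we show that
$$\dim E(A,u)\leq\Delta_n(a,u),$$
and that for every $n$, $a$ and $u$ equality holds for some compact set $A$ of dimension $a$.

The number $\Delta_n(a,u)$ is strictly smaller than both the bound \eqref{old} and $\dim O(n)=\binom n2$, except when $u=a$, or $u=n$, or $\min\{u,u'\}>n-1$. The difference can be of order $n^2$. For example, if $\dim A=n$ and $1\leq k<n$ is an integer, then $\dim S_g(A)\geq n-k$ outside a set of codimension $k(k+1)/2$, while \eqref{old} gives codimension $k-1$. For $n=2$ and $u\leq\max\{1,a-1\}$ the bound is $\max\{2u-a,0\}$. The proof also gives the sharp estimate for the maps $(x,y)\mapsto x-\tau y$, $\tau\in\R$, which were treated in \cite{O} and \cite[Theorem 3.3]{M2}; see Theorem \ref{lines}.

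By an example of Harris, described in \cite[Section 5]{M3}, Mattila's almost everywhere bounds are attained on one of the two components of $O(n)$. We show that they can be attained for all $g$ at once, which answers a question in \cite{M3}. In Section \ref{products} we apply the results to product sets and answer another question from \cite{M3} in the negative.

For orthogonal projections in the plane, the exceptions to Marstrand's theorem \cite{Mar} were estimated by Kaufman \cite{Ka} and Falconer \cite{F1}. Ren and Wang \cite{RW}, building on work of Orponen and Shmerkin \cite{OS1}, proved the sharp estimate. Their theorem is the only deep result that we use. For the full Grassmannian in higher dimensions see \cite{C} and its references. The earlier work closest to ours is that of Gan \cite{G}. He showed that over prime fields the conjectured planar estimate implies the sharp estimates for the full Grassmannian. The plan of reducing to planar slices is taken from there, and our examples follow the pattern of \cite{BG} and \cite{G}.

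Two difficulties have to be overcome here. Hausdorff dimension obeys no Fubini theorem, so the slices need not inherit any non-concentration. Moreover, our parameter set is a submanifold of high codimension in the Grassmannian. In suitable coordinates it consists of the maps $x-Ty$ with $T$ skew-symmetric. We show in Lemma \ref{skew} that if the set of these $T$ has dimension greater than $d_n(p,q)$, then in a random basis the entry $T_{pq}$ has positive dimension even when the rest of the upper left $p\times q$ block is known. In Proposition \ref{prop} we find, at well chosen scales, planar slices of $A$ on which only this entry acts.

We work with Shannon information, in the way that Kolmogorov complexity is used in \cite{LS} and \cite{S}. Choosing scales according to the growth of information is also an idea from such works. The way in which Lemma \ref{skew} moves from one entry to another resembles algebraic shifting \cite{Kal}.

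\section{Preliminaries}

Throughout $n\geq 2$, $\mathcal L^n$ is Lebesgue measure and $B(x,\rho)$ is a closed ball. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide constants which do not depend on the scales. Logarithms are to base $2$. A probability measure $\mu$ is called \emph{$s$-Frostman} if it has compact support and $\mu(B(x,\rho))\lesssim\rho^s$ for all $x$ and $\rho$. A Borel set of dimension greater than $s$ contains the support of such a measure, see \cite[Chapter 8]{M1}. For an $n\times n$ matrix $T$ we write
$$\pi_T(x,y)=x-Ty,\qquad x,y\in\Rn.$$
For real $\tau$ we write $\pi_\tau(x,y)=x-\tau y$, also when $x,y\in\R$.

\subsection{Information}
Let $Y$ be a random variable with finitely many values and $Z$ any random variable with values in a standard Borel space. The \emph{information} $I(Y\mid Z)$ is the random variable obtained by evaluating $-\log\mathbb P(Y=y\mid Z)$ at $y=Y$. For a random vector $X$ we let $[X]_r$ be the dyadic cube of side $2^{-r}$ containing $X$. All our random vectors are uniformly bounded.

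The integer $m$ will tend to infinity. A \emph{scale} is an integer in $[0,m]$, and our variables may depend on $m$ and on a bounded number of scales. An inequality containing $o(m)$ has the following meaning: with probability one it holds for all admissible scales simultaneously, with an error $o(m)$ which may depend on the sample point but not on the scales. Thus we may fix a typical sample point and then choose the scales depending on it and on $m$.

There are only $m^{O(1)}$ choices of scales. Hence Markov's inequality and the Borel--Cantelli lemma show that
\begin{equation}\label{markov}
\mathbb E\,2^{\Phi}\leq m^{O(1)}\text{ for all scales}\quad\Longrightarrow\quad\Phi\leq o(m).
\end{equation}
We shall use the following rules, mostly without comment.
\begin{itemize}
\item[(I1)] $I(Y\mid Z)\geq 0$ and $I(Y,Y'\mid Z)=I(Y\mid Z)+I(Y'\mid Y,Z)$.
\item[(I2)] $I(Y\mid Z,Z')\leq I(Y\mid Z)+o(m)$. If $Y$ and $Z'$ are independent given $Z$, then $I(Y\mid Z,Z')=I(Y\mid Z)$.
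\item[(I3)] If $Y$ has at most $M$ possible values given $Z$, then $I(Y\mid Z)\leq\log M+o(m)$.
\end{itemize}
The identities are immediate. The inequalities in (I2) and (I3) follow from \eqref{markov}, because $\mathbb E\,2^{I(Y\mid Z,Z')-I(Y\mid Z)}\leq 1$ and $\mathbb E\,2^{I(Y\mid Z)}\leq M$.

We call $Y$ and $Y'$ \emph{equivalent} given $Z$ if each of them, together with $Z$, leaves $O(1)$ possibilities for the other. By (I1)--(I3), when $Z$ is among the conditions, equivalent variables can be exchanged on either side of the bar at a cost of $o(m)$.

We say that $Z$ \emph{locates $X$ at scale $t$} if, given $Z$, the vector $X$ lies in a set of diameter $O(2^{-t})$. In this situation, for $r\geq t$ and $\alpha\geq 0$, put
$$L_\alpha(X\mid Z)=\min_{t\leq j\leq r}\big(I([X]_j\mid Z)-\alpha(j-t)\big).$$
The scales $t$ and $r$ will always be clear from the context. Taking $j=t$ shows that $L_\alpha\leq o(m)$. Let $K=\min\{0,\lfloor L_\alpha\rfloor\}$. Then $K$ is a function of $(X,Z)$ with $O(m)$ values, and $K\geq L_\alpha-o(m)$. Given $Z$, let $\nu_k$ be the restriction of the conditional law of $X$ to the set where $K=k$. By the definition of $K$,
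\begin{equation}\label{levels}
\nu_k(B(x,2^{-j}))\lesssim 2^{-k-\alpha(j-t)}\qquad\text{for all $x$ and }t\leq j\leq r.
\end{equation}

\subsection{Random rotations}
The first lemma is a form of the projection and slicing theorems of Marstrand and Mattila, proved by Kaufman's method. We write $\xi_{<p}=(\xi_1,\dots,\xi_{p-1})$, and similarly $\xi_{>q}$.

\begin{lm}\label{marstrand}
Let $X$ be a random vector in $\Rn$ located at scale $t$ by $Z$. Let $h$ be independent of $(X,Z)$ and Haar distributed on $O(n)$ or $SO(n)$, and put $\xi=hX$. If $1\leq p\leq n$, $0\leq\gamma\leq1$ and $t\leq s\leq r$, then
$$I([\xi_{<p}]_r,[\xi_p]_s\mid Z,h)\geq L_{p-1+\gamma}(X\mid Z)+(p-1)(r-t)+\gamma(s-t)-o(m).$$
\end{lm}

\begin{proof}
Define $K$ and $\nu_k$ with $\alpha=p-1+\gamma$ and let $Y=([\xi_{<p}]_r,[\xi_p]_s)$. Then $2^{-I(Y,K\mid Z,h)}$ is at most the $\nu_K$ measure of the set of $x$ such that
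$$|(h(x-X))_i|\leq 2^{-r}\ \text{ for }i<p,\qquad |(h(x-X))_p|\leq 2^{-s}.$$
If $|x-X|\approx 2^{-j}$ with $t\leq j\leq r$, the Haar measure of the set of $h$ satisfying these conditions is
$$\lesssim 2^{-(p-1)(r-j)}\min\{1,2^{j-s}\}\leq 2^{-(p-1)(r-j)-\gamma(s-j)}.$$
If $|x-X|\leq 2^{-r}$, the same bound holds trivially with $j=r$. Summing over $j$ and using \eqref{levels}, we see that the mean of $2^{-I(Y,K\mid Z,h)}$ over $h$ is $\lesssim m2^{-K-(p-1)(r-t)-\gamma(s-t)}$. By \eqref{markov},
$$I(Y,K\mid Z,h)\geq K+(p-1)(r-t)+\gamma(s-t)-o(m).$$
Removing $K$ from the left side costs $o(m)$ by (I3).
\end{proof}

For a real random variable $X$ and $0<\e<1$ put
$$P_\e(X\mid Z)=\max_{t\leq s\leq r}\big(I([X]_r\mid[X]_s,Z)-(1-\e)(r-s)\big).$$
This is small when the last digits of $X$ before the scale $r$ are partly predictable. By (I2),
\begin{equation}\label{Pmono}
P_\e(X\mid Z,Z')\leq P_\e(X\mid Z)+o(m),\qquad P_\e(X\mid Z)\leq I([X]_r\mid Z)+o(m).
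\end{equation}
The next lemma says that a random projection with this property loses no information. It is related to the dimension profiles of Falconer and Howroyd \cite{FH}.

\begin{lm}\label{porous}
In the situation of Lemma \ref{marstrand} with $n=2$,
$$I([\xi_2]_r\mid[\xi_1]_r,Z,h)\leq\e^{-1}P_\e(\xi_1\mid Z,h)+o(m).$$
\end{lm}

\begin{proof}
By Lemma \ref{marstrand} with $p=\gamma=1$ and $s=r$, there is $j\in[t,r]$ such that
\begin{equation}\label{profile}
I([\xi_1]_r\mid Z,h)\geq I([X]_j\mid Z)+r-j-o(m).
\end{equation}
Since $I([\xi_1]_j\mid Z,h)\leq I([X]_j\mid Z)+o(m)$, this gives
$$r-j-o(m)\leq I([\xi_1]_r\mid[\xi_1]_j,Z,h)\leq P_\e(\xi_1\mid Z,h)+(1-\e)(r-j).$$
Hence $r-j\leq\e^{-1}P_\e(\xi_1\mid Z,h)+o(m)$. On the other hand,
$$I([\xi]_r\mid Z,h)\leq I([X]_j\mid Z)+2(r-j)+o(m).$$
Subtracting \eqref{profile} we get $I([\xi_2]_r\mid[\xi_1]_r,Z,h)\leq r-j+o(m)$.
\end{proof}

\subsection{The planar theorem}
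A non-empty family $\mathcal Q$ of dyadic cubes of side $\delta$ is a \emph{$(\delta,s,C)$-set} if at most $C\rho^s\#\mathcal Q$ of them meet any ball of radius $\rho\geq\delta$. We denote the centres of a square $Q$ and an interval $J$ by $w_Q$ and $\tau_J$. For $0<b\leq2$ and $0<\beta\leq1$ let
$$f=f(b,\beta)=\min\{b,(b+\beta)/2,1\}.$$

\begin{thm}[Ren and Wang]\label{RW}
For every $\e>0$ there is $\eta>0$ such that the following holds for all small dyadic $\delta$. Let $\mathcal Q$ be a $(\delta,b,\delta^{-\eta})$-set of squares in $[0,1)^2$. For each $Q\in\mathcal Q$ let $\mathcal J(Q)$ be a $(\delta,\beta,\delta^{-\eta})$-set of at least $M$ intervals in $[-1,1)$. Then the points $(\tau_J,\pi_{\tau_J}(w_Q))$, where $Q\in\mathcal Q$ and $J\in\mathcal J(Q)$, meet at least $\delta^{-f+\e}M$ dyadic squares of side $\delta$.
\end{thm}

This is \cite[Theorem 4.1]{RW}, with dyadic tubes identified with squares in the plane of lines. There the numbers $\#\mathcal J(Q)$ are comparable, which can be arranged by pigeonholing. We need a version which is linear in the Frostman constant. It follows by the known device of adding random copies, used for instance in \cite[Section 3]{GWZ}. For related estimates see \cite{OS2}. The total mass of a measure $\nu$ is denoted by $\|\nu\|$.

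\begin{lm}\label{linear}
For every $\e>0$ there is $\eta>0$ such that the following holds for all small dyadic $\delta$ and all $C>0$. Let $\nu$ and $\sigma$ be measures on $[0,1/4]^2$ and $[-1/2,1/2]$, with $\|\sigma\|\leq1$ and
$$\nu(B(w,\rho))\leq C\rho^b,\qquad\sigma(B(\tau,\rho))\leq\delta^{-\eta}\rho^\beta\qquad\text{for }\rho\geq\delta.$$
Then the set of pairs $(w,\tau)$ such that
\begin{equation}\label{heavy}
\nu(\{w':|\pi_\tau(w'-w)|\leq\delta\})\geq C\delta^{f-\e}
\end{equation}
has $\nu\times\sigma$ measure at most $\delta^\eta\|\nu\|$.
\end{lm}

\begin{proof}
We may assume that $C=1$, so that $\|\nu\|\leq1$. Suppose that the conclusion fails. Let $N=\lceil1/\|\nu\|\rceil$ and let $\nu'$ be the sum of the translates of $\nu$ by $N$ independent uniformly distributed vectors $v_i\in[0,1/2]^2$. Then $\|\nu'\|\leq2$.

If $Q$ is a dyadic square of side $\rho\geq\delta$, the independent variables $\rho^{-b}\nu(Q-v_i)$ lie in $[0,1]$ and the sum of their means is at most $4N\|\nu\|\leq8$. Hence $\mathbb E\exp(\rho^{-b}\nu'(Q))\lesssim1$. There are $O(\delta^{-2})$ such squares, so by Markov's inequality we can choose the $v_i$ so that $\nu'(Q)\leq3\log(1/\delta)\rho^b$ for all of them. The pairs which satisfy \eqref{heavy} with $\nu'$ in place of $\nu$ have $\nu'\times\sigma$ measure at least $N\delta^\eta\|\nu\|\geq\delta^\eta$.

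Call a product $Q\times J$ of a dyadic square and a dyadic interval of side $\delta$ heavy if it contains such a pair. Discard the squares and intervals of mass less than $\delta^3$ and pigeonhole. This gives families $\mathcal Q_0$ and $\mathcal J$, on which $\nu'(Q)$ and $\sigma(J)$ are constant up to a factor $2$, such that the heavy products formed from them have total mass at least $\delta^{2\eta}$. Let $\mathcal J(Q)$ consist of those $J\in\mathcal J$ for which $Q\times J$ is heavy, and let $\mathcal Q$ consist of those $Q\in\mathcal Q_0$ for which $\sigma(\bigcup\mathcal J(Q))\geq\delta^{2\eta}/4$. Then $\nu'(\bigcup\mathcal Q)\geq\delta^{2\eta}/2$. It follows that $\mathcal Q$ is a $(\delta,b,\delta^{-3\eta})$-set. For $Q\in\mathcal Q$, the family $\mathcal J(Q)$ is a $(\delta,\beta,\delta^{-4\eta})$-set with at least $\delta^{3\eta}\#\mathcal J$ elements.

If $Q\times J$ is heavy, the image of $\nu'$ under $\pi_{\tau_J}$ gives mass at least $\delta^{f-\e}$ to $B(\pi_{\tau_J}(w_Q),10\delta)$. So for fixed $J$ these points $\pi_{\tau_J}(w_Q)$ meet $\lesssim\delta^{-f+\e}$ dyadic intervals of length $\delta$. For small $\eta$, Theorem \ref{RW} with $\e/2$ now yields
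$$\delta^{-f+\e/2+3\eta}\#\mathcal J\lesssim\delta^{-f+\e}\#\mathcal J,$$
which is false if $\eta<\e/6$ and $\delta$ is small.
\end{proof}

\begin{lm}\label{planar}
Let $w$ be a random vector in $\R^2$ located at scale $t$ by $Z$, and let $\tau\in[-1/2,1/2]$ be independent of $w$ given $Z$. Suppose that $I([\tau]_s\mid Z)\geq\beta s-o(m)$ for all scales $s$. Then for $t\leq r$,
$$I([\pi_\tau(w)]_r\mid Z,\tau)\geq L_b(w\mid Z)+f(b,\beta)(r-t)-o(m).$$
\end{lm}

\begin{proof}
It suffices to prove this with an additional error $\e m$ for each fixed $\e>0$. Since $L_b\leq o(m)$, we may assume that $r-t>\e m$. Take $\eta$ from Lemma \ref{linear}. Define $K$ and $\nu_k$ with $\alpha=b$, and let $G$ be the event that $I([\tau]_s\mid Z)\geq\beta s-\eta\e m/2$ for all scales $s$. Almost surely $G$ occurs for all large $m$.

Fix a value of $Z$. Map the set in which $w$ lies into $[0,1/4]^2$ by a homothety of ratio $c2^t$, where $c$ is a small dyadic constant, and put $\delta=c2^{t-r}\leq2^{-\e m}$. By \eqref{levels} the image of $\nu_k$ satisfies the hypothesis of Lemma \ref{linear} with $C\approx2^{-k}$. For large $m$, the conditional law of $\tau$ restricted to $G$ satisfies the hypothesis on $\sigma$. Apply the lemma for each $k$ and sum, using $\sum_k\|\nu_k\|=1$. We find that on $G$, outside an event of probability at most $2^{-\eta\e m}$,
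$$I([\pi_\tau(w)]_r,K\mid Z,\tau)\geq K+(f-\e)(r-t)-O(1).$$
The Borel--Cantelli lemma and (I3) complete the proof.
\end{proof}

\section{Projections of general sets}

We first change coordinates. The Cayley transform $c(T)=(I-T)^{-1}(I+T)$ is a diffeomorphism from the space of skew-symmetric $n\times n$ matrices onto a neighbourhood of the identity in $O(n)$. If $g=c(T)g_0$ with $g_0\in O(n)$, then
\begin{equation}\label{cayley}
(I-T)S_g(x,y)=\pi_T(x-g_0y,\,x+g_0y).
\end{equation}
Thus, up to invertible linear maps of the domain and the target, $S_g$ is $\pi_T$. Finitely many sets $\{c(T)g_0:\|T\|\leq1/2\}$ cover $O(n)$.

In this section $h$ is Haar distributed on $O(n)$ and independent of the random matrix $T$. Given $p$, $q$ and a matrix $U$, we denote by $V$ the list of the entries $U_{ij}$ with $i\leq p$, $j\leq q$ and $(i,j)\neq(p,q)$. The property we are interested in is
\begin{equation}\label{corner}
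I([U_{pq}]_s\mid[V]_m,h)\geq\beta s-o(m)\qquad\text{for all scales }s.
\end{equation}
Notice that for $p\leq q$ the number $d_n(p,q)$ counts the pairs $1\leq i<j\leq n$ with $i<p$ or $j<q$.

\begin{lm}\label{skew}
Let $p\neq q$ and $0<\beta<1$. If $T$ is a random skew-symmetric matrix whose law is $(d_n(p,q)+\beta)$-Frostman, then $U=hTh^{-1}$ satisfies \eqref{corner}.
\end{lm}

\begin{proof}
By transposing we may assume that $p<q$. Write $d=d_n(p,q)$. All information in this proof is conditional on $h$, which we omit from the notation. Let $U^{(l)}$ be the upper left $l\times l$ block of $U$. Order the places $(i,j)$, $i<j$, by columns: $(i,j)\prec(i',j')$ if $j<j'$, or if $j=j'$ and $i<i'$. Let
$$\kappa_1\prec\dots\prec\kappa_M=(p,q)$$
be the places with $i\leq p$ and $j\leq q$. Apart from signs, zeros and repetitions, $V$ consists of the entries at $\kappa_1,\dots,\kappa_{M-1}$.

Fix $0<\e<1-\beta$. For scales $r_1\geq\dots\geq r_M\geq r_{M+1}=0$ define
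\begin{align*}
H&=I([U_{\kappa_1}]_{r_1},\dots,[U_{\kappa_M}]_{r_M}),\\
G&=H-(1-\e)(r_1+\dots+r_{M-1})-\beta r_M.
\end{align*}
We shall prove that $\min G\geq-o(m)$. Taking $r_1=\dots=r_{M-1}=m$ and $r_M=s$, and using $I([V]_m)\leq(M-1)m+o(m)$, we then get \eqref{corner} with an additional error $\e Mm$. As $\e$ is arbitrary, this suffices.

\emph{Step 1: rotating two basis vectors.} Let $c_1$, $c_2$ and $c$ be distinct indices and let $\rho$ be a uniformly distributed rotation of the coordinate plane $(c_1,c_2)$, independent of $(T,h)$. Put $h_0=\rho^{-1}h$ and $U^0=h_0Th_0^{-1}$. Then $T$, $h_0$ and $\rho$ are independent and $U=\rho U^0\rho^{-1}$. In particular, $(U_{c_1c},U_{c_2c})$ is obtained by rotating $(U^0_{c_1c},U^0_{c_2c})$.

Let $Z=Z(U)$ be a list of entries of $U$, each recorded at some scale, which locates this pair at scale $t$. Call $Z$ \emph{invariant} if $Z(U)$ and $Z(U^0)$ are equivalent given $\rho$. In that case we apply Lemma \ref{porous} with the condition $(h_0,Z(U^0))$ and the rotation $\rho$. Knowing $(h_0,\rho)$ is the same as knowing $(h,\rho)$, and $\rho$ is independent of $(T,h)$. So we obtain
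\begin{equation}\label{exchange}
I([U_{c_2c}]_r\mid[U_{c_1c}]_r,Z)\leq\e^{-1}P_\e(U_{c_1c}\mid Z)+o(m).
\end{equation}
By skew-symmetry the same holds for the pair $(U_{cc_1},U_{cc_2})$.

\emph{Step 2: consequences of minimality.} Fix a typical sample point, choose $r_1,\dots,r_M$ minimizing $G$, and put $R=r_1$. Fix $k\leq M$ and a column $l$ with $q\leq l\leq n$. Write $\kappa_k=(i,j)$, $r=r_k$ and $t=r_{k+1}$. For $j'\in\{j,l\}$ let
$$Z_{j'}=\big([U^{(l)}]_t,\ ([U_\kappa]_R)_{\kappa\prec(i,j')}\big).$$
Replacing $r_k$ by any $s\in[t,r]$ does not decrease $G$. Since $\beta<1-\e$, this gives
$$I\big([U_{ij}]_r\mid[U_{ij}]_s,\ ([U_{\kappa_{k'}}]_{r_{k'}})_{k'\neq k}\big)\leq(1-\e)(r-s).$$
The variables with $k'\neq k$ are determined by $Z_j$, because $r_{k'}\leq R$ for $k'<k$ and $r_{k'}\leq t$ for $k'>k$. Hence
\begin{equation}\label{start}
P_\e(U_{ij}\mid Z_j)\leq o(m).
\end{equation}

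Suppose that $j<l$. Let $Z$ consist of $[U^{(l)}]_t$, $[U^{(j-1)}]_R$ and the pairs $[U_{i'j}]_R$, $[U_{i'l}]_R$ with $i'<i$. This list contains $Z_j$ and it is invariant for the plane $(j,l)$. By \eqref{Pmono}, \eqref{exchange} and \eqref{start}, $I([U_{il}]_r\mid[U_{ij}]_r,Z)\leq o(m)$. Both conditions are determined by $Z_l$, so
\begin{equation}\label{across}
I([U_{il}]_r\mid Z_l)\leq o(m)\qquad\text{if }j<l.
\end{equation}

In all cases we now have $P_\e(U_{il}\mid Z_l)\leq o(m)$: by \eqref{start} if $j=l$, and by \eqref{across} and \eqref{Pmono} if $j<l$. The list $Z_l$ consists of $[U^{(l)}]_t$, $[U^{(l-1)}]_R$ and the $[U_{i'l}]_R$ with $i'<i$. It is therefore invariant for each plane $(i,i'')$ with $i<i''<l$, and \eqref{exchange} gives
\begin{equation}\label{down}
I([U_{i''l}]_r\mid[U_{il}]_r,Z_l)\leq o(m)\qquad\text{for }i<i''<l.
\end{equation}

\emph{Step 3: counting.} For $q\leq l\leq n$ put
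$$W_l=(U_{pl},\dots,U_{l-1,l}),\qquad Y_l=([U_\kappa]_R)_{\kappa\prec(p,l)}.$$
In Step 2 we had $i\leq p$, so $Z_l$ is determined by $Y_l$ and $[W_l]_t$. If $i<p$, then $Y_l$ also determines $[U_{il}]_r$. If $i=p$ and $j<l$, we have \eqref{across}. In both cases \eqref{down} yields
$$I([W_l]_{r_k}\mid[W_l]_{r_{k+1}},Y_l)\leq o(m).$$
The only remaining case is $k=M$, $l=q$. There \eqref{down} yields the same bound with $[U_{pq}]_{r_M}$ added to the conditions. Summing over $k$, we obtain
$$I([W_q]_R\mid[U_{pq}]_{r_M},Y_q)\leq o(m),\qquad I([W_l]_R\mid Y_l)\leq o(m)\quad\text{for }l>q.$$

Let $D$ be the list of the entries above the diagonal which belong to no $W_l$. There are $d$ of them, and they include those at $\kappa_1,\dots,\kappa_{M-1}$. Each $Y_l$ is determined by $[D]_R$ and the $[W_{l'}]_R$ with $q\leq l'<l$. Hence
\begin{align*}
I([U]_R)&\leq I([D]_R,[U_{pq}]_{r_M})+o(m)\\
&\leq H+\sum_{k<M}(R-r_k)+(d-M+1)R+o(m).
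\end{align*}
Conjugation by $h$ is an isometry, so the Frostman condition gives $I([U]_R)\geq(d+\beta)R-O(1)$. Therefore $H\geq\sum_{k<M}r_k+\beta R-o(m)$. Since $R\geq r_M$, we conclude that $G\geq-o(m)$.
\end{proof}

The following proposition turns \eqref{corner} into a projection theorem.

\begin{pr}\label{prop}
Let $\Gamma$ be a compact set of $n\times n$ matrices of norm at most $1/2$. Let $\omega\in O(n)$, $p,q\in\{1,\dots,n\}$ and $d\geq0$. Suppose that $U=hT(\omega h)^{-1}$ satisfies \eqref{corner} whenever $0<\beta<1$ and $T$ is a random element of $\Gamma$ with $(d+\beta)$-Frostman law. If $A\subset\R^{2n}$ is a Borel set, $\gamma,\lambda\in[0,1]$ and
$$0<u\leq p-1+\gamma,\qquad\dim A-u\geq n-q+\lambda,$$
then
$$\dim\{T\in\Gamma:\dim\pi_T(A)<u\}\leq d+\max\{\gamma-\lambda,0\}.$$
\end{pr}

\begin{proof}
Put $v=\dim A-u$. Replace $u,v,\gamma,\lambda$ by $u-2\e$, $v+\e$, $\max\{\gamma-2\e,0\}$ and $\min\{\lambda+\e,1\}$, and let $\e$ tend to $0$ along a sequence. This shows that it is enough to prove the estimate when
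$$u\leq p-1+\gamma,\quad v\geq n-q+\lambda,\quad\gamma<1,\quad\lambda>0,\quad u+v<\dim A.$$
We may then assume that $A$ is the support of a $(u+v)$-Frostman measure $\mu$. The exceptional set is now a Borel set, since the Hausdorff contents of $\pi_T(A)$ are upper semicontinuous in $T$. Let $\max\{\gamma-\lambda,0\}<\beta<1$ and let $T\in\Gamma$ have a $(d+\beta)$-Frostman law. By Frostman's lemma it suffices to show that $\dim\pi_T(A)\geq u$ almost surely. The conditions on the parameters give
\begin{equation}\label{gain}
f(\gamma+\lambda,\beta)>\gamma.
\end{equation}

\emph{Step 1: the choice of scales.} Let $z=(x,y)$ have law $\mu$ and be independent of $(T,h)$. Put $X=\pi_T(z)$ and, for $t\leq r$,
$$\Psi(r,t)=I([X]_r,[z]_t\mid T)-ur-vt.$$
Fix a typical sample point and choose $(r,t)$ minimizing $\Psi$. We shall prove that
\begin{equation}\label{short}
r-t\leq o(m).
\end{equation}
Granting this, the Frostman condition on $\mu$ gives
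$$\Psi(m,0)\geq\Psi(r,t)\geq I([z]_t)-(u+v)t-u(r-t)\geq-o(m).$$
Thus $I([X]_m\mid T)\geq um-o(m)$ almost surely. This means that for almost every $T$ the image of $\mu$ under $\pi_T$ has lower local dimension at least $u$ almost everywhere, and so $\dim\pi_T(A)\geq u$.

Let $Z_0=(T,[z]_t)$ and $J=I([X]_r\mid Z_0)$. For $t\leq s\leq r$, the inequalities $\Psi(s,t)\geq\Psi(r,t)$ and $\Psi(r,s)\geq\Psi(r,t)$ say that
$$I([X]_s\mid Z_0)\geq J-u(r-s),\qquad I([z]_s\mid[X]_r,Z_0)\geq v(s-t).$$
Given $T$ and $[X]_r$, the variables $[z]_s$ and $[y]_s$ are equivalent. Hence
\begin{equation}\label{twoL}
\begin{split}
L_{p-1+\gamma}(X\mid Z_0)&\geq J-(p-1+\gamma)(r-t),\\
L_{n-q+\lambda}(y\mid[X]_r,Z_0)&\geq-o(m).
\end{split}
\end{equation}

\emph{Step 2: slicing.} Put $\xi=hX$ and $\zeta=\omega hy$, so that $\xi=hx-U\zeta$. Apply Lemma \ref{marstrand} to $X$, and also to $y$ with the coordinates of $\zeta$ taken in reverse order. By \eqref{twoL}, for $t\leq s\leq r$,
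\begin{align*}
I([\xi_{<p}]_r,[\xi_p]_s\mid Z_0,h)&\geq J-\gamma(r-s)-o(m),\\
I([\zeta_{>q}]_r,[\zeta_q]_s\mid[X]_r,Z_0,h)&\geq(n-q)(r-t)+\lambda(s-t)-o(m).
\end{align*}
Given $h$, the variable $[X]_r$ is equivalent to $[\xi]_r$. So by (I2) the second inequality remains true when $[X]_r$ is replaced by $([\xi_{<p}]_r,[\xi_p]_s)$. Writing $Y=([\xi_{<p}]_r,[\zeta_{>q}]_r)$ and adding, we get
$$I(Y,[\xi_p]_s,[\zeta_q]_s\mid Z_0,h)\geq J+(n-q)(r-t)-\gamma(r-s)+\lambda(s-t)-o(m).$$
On the other hand, by (I3),
$$I(Y,[\xi_p]_r\mid Z_0,h)\leq J+(n-q)(r-t)+o(m).$$
Subtraction gives
\begin{equation}\label{slice}
\begin{split}
I([\xi_p]_s,[\zeta_q]_s\mid Y,Z_0,h)\geq{}&I([\xi_p]_r\mid Y,Z_0,h)\\
&-\gamma(r-t)+(\gamma+\lambda)(s-t)-o(m).
\end{split}
\end{equation}

\emph{Step 3: the slice does not depend on the corner entry.} Let $\tau=U_{pq}$. Let $\widetilde V$ be the $p\times q$ matrix with $\widetilde V_{pq}=0$ whose other entries are the coordinates of the centre of $[V]_m$. For $i\leq p$ put
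$$\xi_i'=(hx)_i-\sum_{j\leq q}\widetilde V_{ij}\zeta_j,$$
and let $w=(\xi'_p,\zeta_q)$. Then
\begin{align*}
\xi_i&=\xi_i'-\sum_{j>q}U_{ij}\zeta_j+O(2^{-m})\qquad\text{for }i<p,\\
\xi_p&=\pi_\tau(w)-\sum_{j>q}U_{pj}\zeta_j+O(2^{-m}).
\end{align*}
Hence, given $(T,h)$, the variable $Y$ is equivalent to $Y'=([\xi'_{<p}]_r,[\zeta_{>q}]_r)$. Given $(T,h,Y')$, the pair $([\xi_p]_s,[\zeta_q]_s)$ is equivalent to $[w]_s$, and $[\xi_p]_r$ is equivalent to $[\pi_\tau(w)]_r$.

Let $Z=(h,[V]_m,[z]_t,Y')$. Knowing $(Y',Z_0,h)$ is the same as knowing $(Z,T)$. The variables $[z]_t$, $Y'$ and $w$ are functions of $z$, $h$ and $[V]_m$, and $z$ is independent of $(T,h)$. Therefore $z$ and $T$ are independent given $Z$, and the law of $T$ given $Z$ equals its law given $(h,[V]_m)$. So \eqref{slice} can be written as
$$L_{\gamma+\lambda}(w\mid Z)\geq I([\pi_\tau(w)]_r\mid Z,\tau)-\gamma(r-t)-o(m),$$
and \eqref{corner} gives $I([\tau]_s\mid Z)\geq\beta s-o(m)$. Finally, $Z$ locates $w$ at scale $t$. Thus Lemma \ref{planar} applies with $b=\gamma+\lambda$, and it yields
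$$f(\gamma+\lambda,\beta)(r-t)\leq\gamma(r-t)+o(m).$$
By \eqref{gain} this proves \eqref{short}.
\end{proof}

We first apply this to the maps $\pi_\tau$. The almost everywhere statement contained in the next theorem is the counterpart for projections of Zahl's theorem \cite{Z} on unions of lines.

\begin{thm}\label{lines}
Let $A\subset\R^{2n}$ be a Borel set with $\dim A=a$ and let $k=\lfloor a/2\rfloor$. If $0<u\leq\min\{k+1,a-k\}$, then
$$\dim\{\tau\in\R:\dim\pi_\tau(A)<u\}\leq\max\{2u-a,0\}.$$
The bound and the range of $u$ are both sharp.
\end{thm}

For $S_g$ we have our main result.

\begin{thm}\label{main}
Let $a$ and $u$ satisfy \eqref{range} and let $\Delta_n(a,u)$ be given by \eqref{Delta}.
\begin{itemize}
\item[(1)] If $A\subset\R^{2n}$ is a Borel set with $\dim A\geq a$, then
$$\dim\{g\in O(n):\dim S_g(A)<u\}\leq\Delta_n(a,u).$$
\item[(2)] There is a compact set $A\subset\R^{2n}$ with $\dim A=a$ for which equality holds.
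\end{itemize}
\end{thm}

\begin{proof}[Proofs of the upper bounds]
For Theorem \ref{lines} it is enough, after dilating $y$, to consider $\Gamma=\{\tau I:|\tau|\leq1/2\}$. Let $p=\lceil u\rceil$ and $q=n+1-p$, and let $\omega$ reverse the order of the coordinates. Then $U=\tau\omega$, so $V=0$ and $U_{pq}=\tau$. Thus the hypothesis of Proposition \ref{prop} holds with $d=0$. We have $p-1\leq k\leq a-u$, so we may take $\gamma=u-p+1$ and $\lambda=\min\{a-u-p+1,1\}$. Then $\gamma-\lambda\leq\max\{2u-a,0\}$, as required.

For Theorem \ref{main}(1) it is enough, by \eqref{cayley}, to consider the maps $\pi_T$ with $T$ in the set $\Gamma$ of skew-symmetric matrices of norm at most $1/2$. Let $\omega=I$ and
\begin{equation}\label{param}
p=\lceil u\rceil,\quad q=\lceil u'\rceil,\quad\gamma=u-p+1\in(0,1],\quad\lambda=q-u'\in[0,1).
\end{equation}
Then $a-u=n-q+\lambda$ and $\gamma-\lambda=u+u'+1-p-q$. If $p\neq q$, the claim follows from Lemma \ref{skew} and Proposition \ref{prop} with $d=d_n(p,q)$. If $p=q<n$, we apply these two results with $p+1$ in place of $p$ and $0$ in place of $\gamma$. This is allowed because $u\leq p$, and it gives the bound $d_n(p+1,p)=d_n(p,p)$. If $p=q=n$, then $\Delta_n(a,u)=\dim O(n)$ and there is nothing to prove.
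\end{proof}

\subsection{Sharpness}\label{sharp}
We begin with the classical planar examples, of the type given by Kaufman and Mattila \cite{KM}. Let $0<b<2$ and $0<\beta<1$, and put
$$N_k=2^{k!},\qquad\delta_k=N_k^{-2/b},\qquad Q_k=\delta_k^{-\beta/2}.$$
Let $C$ be the set of $x\in[0,1]$ which lie within $\delta_k$ of $N_k^{-1}\Z$ for every $k$, and let $F_b=C\times C$. Let $E_\beta$ be the set of $\tau\in[0,1]$ which, for infinitely many $k$, lie within $\delta_k$ of a fraction with denominator at most $Q_k$.

The standard lower bound for Cantor sets, \cite[Example 4.6]{F2}, gives $\dim C\geq b/2$ and $\dim E_\beta\geq\beta$. For $E_\beta$ one uses, as in the proof of Jarn\'ik's theorem, the fractions with prime denominator in $(Q_k/2,Q_k]$. They are $Q_k^{-2}$-separated, and each subinterval of $[0,1]$ of length $\delta_{k-1}$ contains $\gtrsim\delta_{k-1}Q_k^2/\log Q_k$ of them. Since $F_b$ is covered by $O(N_k^2)$ discs of radius $\delta_k$, we have $\dim F_b=b$. If $\tau$ is within $\delta_k$ of a fraction with denominator $j\leq Q_k$, then $\pi_\tau(F_b)$ lies within $O(\delta_k)$ of $(jN_k)^{-1}\Z$. It is thus covered by $O(N_kQ_k)$ intervals of length $\delta_k$, whence
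\begin{equation}\label{jarnik}
\dim\pi_\tau(F_b)\leq(b+\beta)/2\qquad\text{for }\tau\in E_\beta.
\end{equation}

Now let $0<\gamma\leq1$ and $0\leq\lambda<1$. For $F\subset\R^2$ write $E_F=\{\tau:\dim\pi_\tau(F)<\gamma\}$. We have two compact sets $F$ of dimension $\gamma+\lambda$.
\begin{itemize}
\item[(a)] If $F$ is a product of self-similar Cantor sets of dimensions $\gamma-\e$ and $\lambda+\e$, with $\e>0$ small, then $0\in E_F$.
\item[(b)] If $\gamma>\lambda$ and $F=F_{\gamma+\lambda}$, then $\dim E_F\geq\gamma-\lambda$ by \eqref{jarnik}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $p,q,\gamma,\lambda$ be as in \eqref{param}. Take $F$ from (b) if $p\neq q$ and $\gamma>\lambda$, and from (a) otherwise. Let $A_0$ be the set of $(x,y)$ such that $(x_p,y_q)\in F$ and
\begin{align*}
x_i&\in[0,1]\ \text{ for }i<p,&x_i&=0\ \text{ for }i>p,\\
y_j&\in[0,1]\ \text{ for }j>q,&y_j&=0\ \text{ for }j<q.
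\end{align*}
Then $\dim A_0=(p-1)+(n-q)+\gamma+\lambda=a$. Let $E$ be the set of skew-symmetric $T$ such that
$$T_{pq}\in E_F,\qquad T_{ij}=0\ \text{ whenever }i\geq p,\ j\geq q,\ (i,j)\neq(p,q).$$
These conditions leave exactly $d_n(p,q)$ entries above the diagonal unrestricted. So $E$ is a copy of $\R^{d_n(p,q)}\times E_F$ if $p\neq q$. If $p=q$, then $T_{pp}=0\in E_F$ automatically and $E$ is a copy of $\R^{d_n(p,p)}$. In both cases $\dim E\geq\Delta_n(a,u)$. For $T\in E$,
$$\pi_T(A_0)\subset\R^{p-1}\times\pi_{T_{pq}}(F)\times\{0\},$$
and this set has dimension less than $p-1+\gamma=u$. By \eqref{cayley}, the set $A=\{(x,y):(x-y,x+y)\in A_0\}$ satisfies $c(E)\subset E(A,u)$.
\end{proof}

For Theorem \ref{lines} we may assume that $k<n$. Take the product of $[0,1]^k\times[0,1]^k$ with a set $F$ of dimension $a-2k$ in the $(x_{k+1},y_{k+1})$-plane. Its image under $\pi_\tau$ has dimension $k+\dim\pi_\tau(F)\leq\min\{k+1,a-k\}$ for every $\tau$, so the range of $u$ cannot be enlarged. If $2u>a$, example (b) with $\gamma=u-k$ and $\lambda=a-u-k$ shows that the bound $2u-a$ is attained.

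For $n+1<a<2n$ we have $\Delta_n(a,n)=\binom{n-1}2+2n-a$. This is Mattila's bound for the set of $g$ with $\mathcal L^n(S_g(A))=0$, so that bound is sharp too.

\subsection{Sets with no good projection}
The following modification of Harris's example answers the question in \cite[Section 5]{M3}.

\begin{pr}\label{allg}
For $n\leq a\leq n+1$ there is a compact set $A\subset\R^{2n}$ with $\dim A=a$ such that $\dim S_g(A)\leq a-1$ and $\mathcal L^n(S_g(A))=0$ for every $g\in O(n)$.
\end{pr}

\begin{proof}
Let $P\subset\mathbb N$ have density $a-n$ and contain no factorials. Let $C_1$ be the set of sums $\sum_{i\geq1}\epsilon_i2^{-i}$, $\epsilon_i\in\{0,1\}$, in which $\epsilon_i=0$ whenever $i\notin P$ and $k!\leq i<(k+1)!$ for some odd $k$. Define $C_2$ in the same way with even $k$. Counting free digits, we see that $C_1$ and $C_2$ have measure zero and dimension $a-n$, while $\dim(C_1\times C_2)=a-n+1$. So
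$$A=\{(x,y):x_i=y_i\in[0,1]\text{ for }i<n,\ x_n-y_n\in C_1,\ x_n+y_n\in C_2\}$$
has dimension $a$. Let $\rho$ be the reflection in the last coordinate. For $(x,y)\in A$ there are $c_1\in C_1$ and $c_2\in C_2$ with
$$S_g(x,y)=(I-g)y+c_1e_n=\rho(I-\rho g)y+c_2e_n.$$
One of $g$ and $\rho g$ has determinant $(-1)^{n+1}$, and hence has the eigenvalue $1$. Thus $S_g(A)\subset H+C_ie_n$ for a hyperplane $H$ and $i=1$ or $i=2$.
\end{proof}

\section{Product sets}\label{products}

Since $\dim(A\times B)\geq\dim A+\dim B$, Theorem \ref{main} contains the following statement on intersections.

\begin{thm}\label{product}
Let $A,B\subset\Rn$ be Borel sets, and let $a=\dim A+\dim B$ and $u$ satisfy \eqref{range}. For all $g\in O(n)$ outside a set of dimension at most $\Delta_n(a,u)$,
$$\dim\{z\in\Rn:A\cap(g(B)+z)\neq\emptyset\}\geq u.$$
\end{thm}

Although it makes no use of the product structure, this is often better than \cite[Theorem 4.3]{M2}. For instance, let $\dim A=\dim B=n/2$ and $u=n-k$ with an integer $1\leq k<n$. Then the codimension of the exceptional set improves from $k-1/2$ to $k(k+1)/2$.

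The examples of Section \ref{sharp} limit what can be true for products.

\begin{pr}\label{prodex}
Let $n=2$, $0<b<2$ and $b<u\leq\min\{2b,2\}$. The compact set $F_b\subset\R^2$ of dimension $b$ satisfies
$$\dim\{g\in O(2):\dim S_g(F_b\times F_b)<u\}\geq u-b.$$
\end{pr}

\begin{proof}
Let $0<\beta<u-b$ and $\tau\in E_\beta$. In complex notation let $g$ be multiplication by $(1+i\tau)/(1-i\tau)$, so that
$$(1-i\tau)S_g(x,y)=(x-y)-i\tau(x+y).$$
For infinitely many $k$ there is $j\leq Q_k$ such that all these points, for $x,y\in F_b$, lie within $O(\delta_k)$ of $(jN_k)^{-1}\Z^2$. Hence $S_g(F_b\times F_b)$ is covered by $O(N_k^2Q_k^2)$ discs of radius $\delta_k$, and it has dimension at most $b+\beta<u$.
\end{proof}

Let $A,B\subset\R^2$ have positive Hausdorff measure in dimensions $s$ and $t$, with $s+t>2$. Mattila asked in \cite[Section 7]{M3} whether $\dim A\cap(g(B)+z)\geq s+t-2$ for a set of $z$ of positive measure, for all $g$ outside a set of dimension $\max\{3-s-t,0\}$. The answer is no. Take $A=B=F_b$ with $1<b<2$, and take $s=t$ slightly less than $b$. By Proposition \ref{prodex} with $u=2$, there is a set of $g$ of dimension at least $2-b>\max\{3-2s,0\}$ for which almost all the intersections are empty.

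\section{Further discussion and open problems}

\subsection{The extremal sets}
The two terms of \eqref{Delta} have different origins. The first is algebraic. Consider the subspace $\{x_i=0\text{ for }i\geq p,\ y_j=0\text{ for }j<q\}$, of dimension $n+p-q$. The skew-symmetric $T$ for which $\pi_T$ has rank at most $p-1$ on it form a space of dimension $d_n(p,q)$. The second term is arithmetic, and comes from letting the single entry $T_{pq}$ be well approximable by rationals. It is absent when $p=q$ because the diagonal of $T$ vanishes. Theorem \ref{main} says that no set has more exceptions than these two mechanisms produce.

\subsection{Exceptional sets for products}
For product sets the almost everywhere results are stronger than for general sets; see \cite[Section 4]{M2}, and \cite{PST} for the recent solution of the planar intersection problem. We have not determined the sharp exceptional set estimate for products. Let $n=2$, $\dim A=\dim B=b$ and $b<u\leq\max\{\min\{2b,1\},2b-1\}$. By Theorem \ref{product} and Proposition \ref{prodex}, the largest possible dimension of $E(A\times B,u)$ lies between $u-b$ and $2(u-b)$. It would be interesting to know whether the smaller value is the right one.

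\end{document}
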